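\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Pf}{\mathbf P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\hf}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
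\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title[Focusing Gibbs measures in weak traps]{Invariant Gibbs measures for the 1D focusing cubic NLS:\\ the sharp threshold on the trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a trapping potential $V$ must grow for the focusing cubic Schr\"odinger equation on the line to have a Gibbs measure. The threshold is $(\frac38\log|x|)^{2/3}$, and the constant is sharp. Above it there is a unique $\sigma$-finite Gibbs measure in a natural class. Almost every initial datum then generates a unique global solution, and the flow preserves the measure. Below it, no Gibbs measure gives finite positive mass to an open ball of a weighted uniform norm. The potential need only be continuous. In particular all traps $|x|^s$ with $s>0$ are covered, whereas earlier results required $s>1$.
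\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the focusing cubic Schr\"odinger equation
\begin{equation}\label{eq:NLS}
\im\partial_tu=hu-|u|^2u,\qquad h=-\partial_x^2+V(x),
\end{equation}
on the real line, and with its Gibbs measure, whose formal expression is
\begin{equation}\label{eq:formal}
d\mu(u)=e^{-H(u)}du,\qquad H(u)=\int_\R\Big(|u'|^2+V|u|^2-\frac12|u|^4\Big).
\end{equation}
We ask how much confinement is needed to give a meaning to \eqref{eq:formal} and to construct a global flow which preserves it.

For smooth potentials behaving like $|x|^s$, Dinh and Rougerie \cite{DR} constructed the measure with a cut-off on the (renormalized) mass, and proved its invariance, when $s>8/5$. The construction was extended to $s>1$ by Dinh, Rougerie, Tolomeo and Wang \cite{DRTW}, and the Cauchy theory of \cite{DR} applies in that range too. This seems to be the best result so far. The approach cannot go much further. For $s\le1$ the $L^4$ norm is infinite almost surely for the Gaussian measure. For $2/3<s<1$ the mass cut-off no longer makes the measure finite (Theorem~\ref{thm:power} below). For $s\le2/3$ the renormalized mass does not exist.

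We therefore drop the cut-off and regard \eqref{eq:formal} as a $\sigma$-finite measure. The following condition is then sufficient.

\begin{assumption}\label{ass:V}
The function $V:\R\to\R$ is continuous and
\[
\liminf_{|x|\to\infty}\frac{V(x)}{\omega(x)^2}>1,\qquad\text{where}\quad \omega(x):=\Big(\frac38\log(20+|x|)\Big)^{1/3}.
\]
\end{assumption}

There is no hypothesis of smoothness or sign, and no upper bound. Any chemical potential may thus be included in $V$. The number $20$ only serves to make $\omega\ge1$.

We also show that the constant $3/8$ cannot be lowered. Its origin is the following. Far from the center of the trap, the field sits in the metastable state $u\approx0$. To leave that state near a point $x$ it has to pass over a saddle point, the soliton of frequency $V(x)$, whose energy is $\frac83V(x)^{3/2}$. This is the critical droplet of nucleation theory \cite{Langer}. Under Assumption~\ref{ass:V} the function $\exp(-\frac83V^{3/2})$ is integrable at infinity, so only finitely many droplets should occur.

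The main difficulty concerns the dynamics. Typical data may have infinite mass, and an invariant measure of infinite total mass does not by itself prevent blow-up. A soliton might absorb mass from the background, and release enough energy to create further solitons, in a cascade reaching infinity in finite time. We exclude this with a Lyapunov function which measures how far mass has to be transported in order to concentrate.

\section{Main results}

\subsection{Earlier work}
Focusing Gibbs measures with a mass cut-off were introduced on the circle by Lebowitz, Rose and Speer \cite{LRS}. Bourgain \cite{B94} proved their invariance, and used it to globalize solutions. On the line, the harmonic trap was treated by Burq, Thomann and Tzvetkov \cite{BTT}, and its normalizability threshold was found in \cite{RSTW}. For $V=|x|^s$ with $1<s<2$ and potential energy $\int|u|^p$, the critical power is $p=2+2s$ \cite{DRTW}. The cubic equation thus reaches criticality as $s\downarrow1$. Local focusing Gibbs measures are characterized as equilibrium states in \cite{ARS}.

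Without a trap, large volume limits of focusing measures with a mass cut-off were studied in \cite{Rider,TW}. Invariant dynamics on the line for defocusing equations were obtained by Bourgain \cite{B00} and by Bringmann and Staffilani \cite{BS}.

\subsection{Grand-canonical measures}
Let $C(\R)$ be the space of continuous complex functions, with locally uniform convergence. Complex Brownian motion is normalized so that its increments over an interval of length $l$ have mean square $l$. This corresponds to the formal density $\exp(-\int|u'|^2)$. For a compact interval $J$ put
\[
U_J(u)=\int_J\Big(V|u|^2-\frac12|u|^4\Big).
\]
Let $\mathbb B_J[\Theta](u)$ be the mean of a function $\Theta$ when $u$ is kept outside $J$ and is replaced in $J$ by a Brownian bridge with the same end values. We interpret \eqref{eq:formal} through the Dobrushin--Lanford--Ruelle equations, written in a form which needs no normalization.

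\begin{definition}[\textbf{Gibbs measures}]\label{def:Gibbs}\mbox{}\\
A $\sigma$-finite Borel measure $\mu$ on $C(\R)$ is a Gibbs measure if, for every compact interval $J$ and every Borel function $\Theta\ge0$,
\[
\int\Theta\,d\mu=\int\mathbb B_J\big[\Theta e^{-U_J}\big]\,e^{U_J}d\mu .
\]
\end{definition}

Set $b=\sqrt2\,\omega$ and $b_n=\max(n,b)$, and define
\[
X=\Big\{u\in C(\R):\limsup_{|x|\to\infty}\frac{|u(x)|}{b(x)}<1\Big\},\qquad B_n=\{u\in X:|u|\le b_n\}.
\]
The sets $B_n$ increase to $X$.

\begin{theorem}[\textbf{Sharp threshold for the Gibbs measure}]\label{thm:measure}\mbox{}\\
(1) Under Assumption~\ref{ass:V} there is, up to a constant factor, exactly one non-zero Gibbs measure $\mu$ which is carried by $X$ and finite on every $B_n$.

\noindent(2) Suppose instead that $V$ is continuous and $\limsup_{x\to+\infty}V(x)/\omega(x)^2<1$. Then for every continuous weight $\beta>0$, every Gibbs measure gives mass $0$ or $\infty$ to the ball $\{\sup|u|/\beta<1\}$. In particular no measure as in (1) exists.
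\end{theorem}

The last assertion follows by taking $\beta=b_n$. From now on $\mu$ is the measure in (1).

\begin{definition}[\textbf{Solutions}]\label{def:sol}\mbox{}\\
A solution on $[-T,T]$ is a continuous function on $[-T,T]\times\R$ which satisfies \eqref{eq:NLS} in the sense of distributions and obeys, for some $C<\infty$,
\begin{equation}\label{eq:class}
|u(t,x)|\le C\omega(x),\qquad|u(t,x)-u(t',x)|\le C\jb{x}^{1/100}|t-t'|^{1/5}.
\end{equation}
A global solution is a function which is a solution on $[-T,T]$ for every $T$.
\end{definition}

\begin{theorem}[\textbf{Global flow and invariance}]\label{thm:flow}\mbox{}\\
Under Assumption~\ref{ass:V} there is a Borel set $\Sigma\subset C(\R)$ with the following properties.

\noindent(1) The complement of $\Sigma$ is $\mu$-negligible.

\noindent(2) Every $f\in\Sigma$ is the initial value of a unique global solution $t\mapsto\Phi(t)f$. The maps $\Phi(t)$ form a group of Borel bijections of $\Sigma$.

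\noindent(3) $\mu(\Phi(t)S)=\mu(S)$ for all $t\in\R$ and all Borel sets $S\subset\Sigma$.

\noindent(4) For $\mu$-almost every $f$ and every $\sigma>0$,
\[
\int_x^{x+1}|\Phi(t)f|^2\le4\omega(x)+C(f,\sigma)\,e^{\sigma|t|}\qquad(t,x\in\R).
\]
If $V\ge c|x|^s$ near infinity, with $c>0$ and $0<s<2$, then $e^{\sigma|t|}$ may be replaced by $\jb{t}^{2/s-1+\sigma}$.
\end{theorem}

\subsection{Power-like traps}
We next relate $\mu$ to the objects of \cite{DR}. If $V\ge0$, let $\mu_0$ be the centered complex Gaussian measure with covariance $h^{-1}$. Let $\lambda_j$ be the eigenvalues of $h$, and $\alpha_j$ the coordinates of $u$ in the eigenbasis. When $\Tr h^{-2}<\infty$, the renormalized mass $\Mc=\sum_j(|\alpha_j|^2-\lambda_j^{-1})$ is defined $\mu_0$-almost surely.

\begin{theorem}[\textbf{Gaussian data and mass cut-offs}]\label{thm:power}\mbox{}\\
Let $V\ge0$ be continuous, with $V\ge c|x|^s$ near infinity for some $c>0$.

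\noindent(1) If $s>2/5$, then $\mu$ is a constant multiple of $e^{\Rc}\mu_0$, where $\Rc$ is the limit in $L^2(\mu_0)$ of
\[
\Rc_L=\frac12\int_{-L}^L\big(|u|^4-\E_{\mu_0}|u|^4\big)dx .
\]
Hence $\mu_0(\Sigma)=1$, and $\mu_0$ is quasi-invariant under the flow.

\noindent(2) If $s>2/3$, then $\Mc\circ\Phi(t)=\Mc$ almost everywhere, for every $t$. Hence $g(\Mc)\mu$ is invariant for every Borel function $g\ge0$.

\noindent(3) If $2/3<s<1$ and also $V\le C\jb{x}^s$, then $\mu(|\Mc|\le m)=\infty$ for every $m>0$.
\end{theorem}

For $s>1$ the subtracted constant in (1) is finite. Item (2) then gives the invariance, under our flow, of the cubic focusing probability measures of \cite{DR,DRTW}. Item (3) shows that the same cut-off does not produce a probability measure below $s=1$.

\subsection{Method and scope}
The proof of Theorem~\ref{thm:flow} rests on two facts. First, $\mu$ becomes finite once each unusually large local mass is penalized by its cube (Proposition~\ref{prop:stab}). Second, given the modulus $|u|$, the mass current is Gaussian, with a variance which does not involve the nonlinearity (Lemma~\ref{lem:current}). We construct a function $\Psi$ of $|u|$ which dominates the penalty, and whose time derivative has conditional variance $O(\Psi)$. Jensen's inequality then gives a linear differential inequality for the mean of $\Psi$ along the flow.

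Several other ingredients are borrowed. The use of a non-invariant weighted measure is in the spirit of work on quasi-invariance \cite{Tz}. Stationary solutions of truncated equations are obtained by the compactness method, as in \cite{BTT2}. Uniqueness of solutions follows the localized mass argument of \cite{B00,BS}. We average in time instead of space, which allows rough potentials, and use the commutator bound of \cite{CET}. Partition functions are bounded by a Gaussian variational inequality, as in \cite{RSTW,DRTW}. The trial configuration for Theorem~\ref{thm:power}(3) is of the kind used in \cite{DRTW}.

We do not decide the borderline case $V/\omega^2\to1$. Nor do we discuss the defocusing equation or canonical measures. Where a finite invariant measure is available, the argument of \cite{DR} gives logarithmic growth in time, a better rate than that of Theorem~\ref{thm:flow}(4).

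\subsection{Organization of the paper}
Theorems~\ref{thm:measure}, \ref{thm:flow} and \ref{thm:power} are proved in Sections~\ref{sec:measure}, \ref{sec:Cauchy} and \ref{sec:power} respectively. Appendix~\ref{app} recalls the Gaussian inequalities that we use. Constants $c,C>0$ may depend on $V$. For a compact interval $J$ we write $\omega_J=\min_J\omega$, so that
\begin{equation}\label{eq:omega}
\exp\Big(-\frac83\omega_J^3\Big)=\frac1{20+\dist(0,J)}.
\end{equation}

\section{Grand-canonical measures}\label{sec:measure}

Assumption~\ref{ass:V} is in force everywhere except in Section~\ref{sec:below}. Fix $\kappa\in(0,1]$ such that $V\ge(1+\kappa)\omega^2$ outside a compact set, and put
\[
V_1=\max\big(V,(1+\kappa)\omega^2\big),\qquad W=V_1-V,\qquad h_1=-\partial_x^2+V_1 .
\]
The function $W\ge0$ is continuous with compact support. We write $Q_J(f)=\int_J(|f'|^2+V_1|f|^2)$ and $Q=Q_\R$.

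\subsection{Basic estimates}
The soliton $\sqrt2\,\mathrm{sech}\,x$ has height $\sqrt2$ and mass $4$. A function which exceeds it in one of these respects, but not in the other, has at least as much energy. We need a stable version of this fact.

\begin{lemma}[\textbf{Energy barrier}]\label{lem:barrier}\mbox{}\\
There is $\delta\in(0,\kappa/10)$ with the following property. Let $f\in H^1(\R)$, $a=\|f\|_\infty/\sqrt2$ and $m=\|f\|_2/2$. If $\min(a,m)\le1+\delta$ and $\max(a,m)\ge1-\delta$, then
\begin{equation}\label{eq:barrier}
\int\Big(|f'|^2+(1+\kappa)|f|^2-\frac{1+\delta}2|f|^4\Big)\ge\frac83(1+\delta).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\min(a,m)\le1\le\max(a,m)$. With $g=|f|$,
\[
\int\Big(g'^2+a^2g^2-\frac12g^4\Big)\ge2\int|g'|\,g\sqrt{a^2-g^2/2}\ge4\int_0^{\sqrt2a}r\sqrt{a^2-r^2/2}\,dr=\frac83a^3 .
\]
Hence $e:=\int(|f'|^2+|f|^2-\frac12|f|^4)$ satisfies
\[
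e\ge\frac83a^3+4(1-a^2)m^2\ge\frac83a^3+4(1-a^2)=\frac83+\frac43(a-1)^2(2a+1)\ge\frac83 .
\]
Put $M=\|f\|_2^2$. Either $a\le1$ or $M\le4$, and $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$. In both cases
\begin{equation}\label{eq:L4}
\|f\|_4^4\le\tfrac12\|f'\|_2^2+8M,
\end{equation}
so that $e\ge\frac34\|f'\|_2^2-3M$. Combine the two lower bounds with weights $1-t$ and $t=\kappa/20$:
\[
e+\kappa M\ge\frac83+\frac t4\|f\|_{H^1}^2+t\Big(\frac12\|f'\|_2^2+16M-\frac83\Big).
\]
Either $M\ge4$ or $\|f\|_2\|f'\|_2\ge2$. Thus the last bracket is positive, and $\|f\|_{H^1}^2\ge4$.

A general $f$ as in the statement equals $\lambda f_0$, with $f_0$ of the above type and $|\lambda-1|\le\delta$. By \eqref{eq:L4}, the left side of \eqref{eq:barrier} is at least $\frac83+(\frac t4-C\delta)\|f_0\|_{H^1}^2$. This suffices for small $\delta$.
\end{proof}

We fix this $\delta$ and set $\eps=\delta/10$. Let $\vartheta$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[1+\eps,\infty)$. Define the truncated interactions
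\[
G(x,z)=\int_0^{|z|^2}r\,\vartheta\Big(\frac{\sqrt r}{b(x)}\Big)dr,\qquad
G_n(x,z)=\int_0^{|z|^2}(W(x)+r)\,\vartheta\Big(\frac{\sqrt r}{b_n(x)}\Big)dr\quad(n\ge1),
\]
and $G_0=G$. We abbreviate $\int_JG(x,u(x))\,dx$ to $\int_JG$. Note that $G=\frac12|z|^4$ for $|z|\le b$, and that
\begin{equation}\label{eq:G}
0\le G\le\tfrac12\min\big(|z|,(1+\eps)b\big)^4\le(1+\eps)^2\omega^2|z|^2,\qquad|\nabla_zG_n|\le C_n\omega^3 .
\end{equation}

Let $\gamma$ be the centered complex Gaussian measure on $C(\R)$ with covariance $h_1^{-1}$. We recall its Markov property. Let $J=[y_-,y_+]$, and condition on the path outside $J$, with boundary values $z=(z_-,z_+)$. Then the law $\gamma_J^z$ of the path in $J$ is that of the Brownian bridge, reweighted by $\exp(-\int_JV_1|u|^2)$ and normalized. Equivalently, it is the law of $\zeta=\hf+\xi$. Here $h_1\hf=0$ in $J$ with $\hf(y_\pm)=z_\pm$, and $\xi$ is Gaussian with the Dirichlet Green function of $h_1$ in $J$ as covariance. Write $|z|=\max|z_\pm|$. The maximum principle and comparison of covariances give
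\begin{equation}\label{eq:zeta}
|\hf(x)|\le|z|\min\Big(1,\sum_\pm e^{-\omega_J|x-y_\pm|}\Big),\quad
\E|\xi(x)|^2\le\frac1{2\omega_J},\quad\E\|\xi\|_\infty^q\le C_q|J|^{q/2}.
\end{equation}
For the last bound, note that the Brownian bridge is the sum of $\xi$ and an independent centered process.

\begin{lemma}[\textbf{Partition functions on an interval}]\label{lem:local}\mbox{}\\
Assume $\max_J\omega\le2\omega_J$. All norms are taken on $J$.

\noindent(1) $0\le\log\int e^{\int_JG}d\gamma_J^z\le C(|J|\omega_J^{-2}+|z|^4\omega_J^{-1})$.

\noindent(2) $\log\int\exp\big(\int_JG+\frac\kappa4\omega_J^2\|u\|_2^2\big)d\gamma_J^z\le C\omega_J(|J|+|z|^2)$.

\noindent(3) If $|J|\le2$, $M\ge1$ and $|z|^2\le2M$, then $\int e^{\|u\|_4^4}\one_{\{\|u\|_2^2\le M\}}d\gamma_J^z\le e^{C_0M^3}$.

\noindent(4) If $\dist(0,J)$ is large enough, $|J|\le\omega_J^{3/2}$ and $|z|^2\le8\omega_J$, then both
\begin{gather}
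\int e^{\frac{1+\eps}2\|u\|_4^4}\,\one_{\{\|u\|_2^2\le4\omega_J,\ \|u\|_\infty\ge(1-\eps)\sqrt2\omega_J\}}\,d\gamma_J^z,\label{eq:high}\\
\int e^{\int_JG}\,\one_{\{\|u\|_2^2\ge4(1-\eps)\omega_J\}}\,d\gamma_J^z\label{eq:heavy}
\end{gather}
are at most $\dist(0,J)^{-1-\delta/2}$.
\end{lemma}

\begin{proof}
Write each integrand as $e^\Theta$, with $\Theta=-\infty$ where an indicator vanishes. Suppose that $\Theta(\zeta+f)-Q_J(f)\le R(\zeta)$ for all $f\in H_0^1(J)$. Then the logarithm of the integral is at most $\E R(\zeta)$, by Lemma~\ref{lem:sup}. We exhibit $R$ in each case, using
\[
\tfrac{1+\eps}2(p+q)^4\le\tfrac{1+\delta}2p^4+Cq^4\quad(p,q\ge0),\qquad(1+\delta)(1+2\eps)^2\le1+\kappa/4 .
\]

For (1), \eqref{eq:G} gives $G(x,\zeta+f)\le V_1|f|^2+C|\zeta|^4$, so we take $R=C\|\zeta\|_4^4$. For (2), we have $\Theta(u)\le(1+\kappa/2)\int_J\omega^2|u|^2$, so we take $R=C\omega_J^2\|\zeta\|_2^2$. For (3), the constraint gives $\|f\|_2\le\sqrt M+\|\zeta\|_2$. Since $8\|f\|_4^4\le\|f'\|_2^2+16\|f\|_2^6$, we may take $R=C(M^3+\|\zeta\|_\infty^6)$. In each case \eqref{eq:zeta} gives the claim.

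For (4), rescale functions by $\tilde f(x)=\omega_J^{-1}f(x/\omega_J)$, and extend them by zero. Put $Z=\|\tilde\zeta\|_\infty+\|\tilde\zeta\|_2$. By \eqref{eq:zeta}, $\E Z^6\le C\omega_J^{-3/2}$. In view of \eqref{eq:omega}, it is enough to show that
\begin{equation}\label{eq:R}
\omega_J^{-3}\big(\Theta(\zeta+f)-Q_J(f)\big)\le-\frac83(1+\delta)+C(Z^4+Z^6)
\end{equation}
when $\zeta+f$ satisfies the constraint. Put $g=|\tilde f|$ in the case of \eqref{eq:high}, and $g=\min(|\tilde f|,(1+2\eps)\sqrt2)$ in the case of \eqref{eq:heavy}. Far from the origin we have $(1+\eps)b\le(1+2\eps)\sqrt2\,\omega_J$ on $J$. So in both cases the left side of \eqref{eq:R} is at most
\begin{equation}\label{eq:R2}
-\int\Big(g'^2+(1+\kappa)g^2-\frac{1+\delta}2g^4\Big)+CZ^4 .
\end{equation}

If $Z\le\eps$, Lemma~\ref{lem:barrier} applies to $g$. Indeed, for \eqref{eq:high} we have $m\le1+\eps$ and $a\ge1-2\eps$. For \eqref{eq:heavy} we have $a\le1+2\eps$. Either equality holds here, or $g=|\tilde f|$ and $m\ge1-2\eps$.

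Now let $Z>\eps$. For \eqref{eq:high} we have $\|g\|_2\le2+Z$, so \eqref{eq:R2} is at most $C(1+Z)^6$ as in (3). For \eqref{eq:heavy} the integrand in \eqref{eq:R2} is non-negative. In both cases \eqref{eq:R} follows by enlarging $C$.
\end{proof}

\subsection{Approximating measures}
Let $P_N$ be the projection on the first $N$ eigenfunctions of $h_1$, with $P_\infty=\mathrm{Id}$. Let $\gamma_N$ be the Gaussian measure with covariance $P_Nh_1^{-1}$. For $L\ge1$, let $\nu^n_{L,N}$ be the probability measure proportional to $\exp(\int_{-L}^LG_n)\gamma_N$. The eigenvalues of $h_1$ tend to infinity. Hence there is $N_0(L)$ such that, for $N\ge N_0(L)$ and all $\phi$ in the form domain,
\begin{equation}\label{eq:N0}
\int_{-L}^L\omega^3|\phi-P_N\phi|\le L^{-1}Q(\phi)^{1/2}.
\end{equation}
For $0<\tau\le1$ we set
\[
\phi_{x,\tau}=(h_1+\tau^{-1})^{-1}\delta_x,\qquad\Gamma_{x,\tau}u=u(x)-\tau^{-1}\int\phi_{x,\tau}u .
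\]
By the maximum principle,
\begin{equation}\label{eq:phi}
0\le\phi_{x,\tau}(y)\le\tfrac12\sqrt\tau\,e^{-|x-y|/\sqrt\tau},\qquad Q(\phi_{x,\tau})\le\phi_{x,\tau}(x)\le\sqrt\tau .
\end{equation}

\begin{lemma}[\textbf{Moment bounds}]\label{lem:moments}\mbox{}\\
Fix $n\ge0$ and $1\le q<\infty$. Uniformly in $L$, in $N_0(L)\le N\le\infty$ and in $|x-y|\le1$, the norms in $L^q(\nu^n_{L,N})$ satisfy
\begin{equation}\label{eq:moments}
\|u(x)\|_q\le C\omega(x),\quad\|u(x)-u(y)\|_q\le C\omega(x)^3|x-y|^{1/4},\quad\|\Gamma_{x,\tau}u\|_q\le C\omega(x)^3\tau^{1/4}.
\end{equation}
Moreover
\begin{equation}\label{eq:tail}
\nu^n_{L,N}(|u(x)|>r)\le Ce^{-c\omega(x)r^2}\qquad\text{for }r\ge C\omega(x).
\end{equation}
If $V\ge c|x|^s$ near infinity, with $0<s<2$, then also
\begin{equation}\label{eq:decay}
\|u(x)\|_q\le C\jb{x}^{-s/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be real and in the form domain, and let $Y=\langle h_1\phi,u\rangle$ be the associated linear functional. Translate $u$ by $\lambda P_N\phi$, with $\lambda$ complex. The Cameron--Martin formula and \eqref{eq:G} give
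\[
\int e^{2\rea(\bar\lambda Y)}d\nu^n_{L,N}\le\exp\Big(|\lambda|^2Q(\phi)+C|\lambda|\int_{-L}^L\omega^3|P_N\phi|\Big).
\]
By \eqref{eq:N0} and Markov's inequality,
\[
\nu^n_{L,N}\Big(|Y|>C\int\omega^3|\phi|+rQ(\phi)^{1/2}\Big)\le Ce^{-cr^2}\qquad(r\ge0).
\]
It remains to choose $\phi$. The choice $\phi_{x,\tau}$ gives $Y=\Gamma_{x,\tau}u$, and we use \eqref{eq:phi}.

The choice $\phi=h_1^{-1}\delta_x$ gives $Y=u(x)$. Here $0\le\phi\le e^{-|\cdot-x|}$ and $\int V_1\phi=1$. Let $v\ge1$ be the minimum of $V_1$ on $\{y:|y-x|\le\jb{x}/2\}$. The Sobolev inequality on that interval gives $Q(\phi)^2=\phi(x)^2\le Cv^{-1/2}Q(\phi)$. Thus
\[
Q(\phi)\le Cv^{-1/2},\qquad\int\omega^3\phi\le C\omega(x)^3v^{-1}+Ce^{-|x|/4}.
\]
We always have $v\ge c\omega(x)^2$, and $v\ge c\jb x^s$ in the case of \eqref{eq:decay}.

The choice $\phi=h_1^{-1}(\delta_x-\delta_y)$ gives $Y=u(x)-u(y)$. Now $Q(\phi)=\phi(x)-\phi(y)\le|x-y|^{1/2}Q(\phi)^{1/2}$, so $\|\phi\|_\infty^2\le Q(\phi)\le|x-y|$. Since also $|\phi|\le Ce^{-|\cdot-x|}$, we get $\int\omega^3|\phi|\le C\omega(x)^3|x-y|^{1/4}$.
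\end{proof}

By Kolmogorov's criterion, the measures $\nu_L:=\nu^0_{L,\infty}$ are tight on $C(\R)$. We fix a weak limit $\nu$. From now on $L$ tends to infinity along the corresponding sequence. The bounds \eqref{eq:moments}--\eqref{eq:decay} pass to $\nu$.

Under $\nu$, the conditional law of the path in $J$, given the path outside, is $e^{\int_JG}\gamma_J^z$ normalized. This holds for $\nu_L$ when $J\subset[-L,L]$, and it passes to the limit because the kernel is weakly continuous in $z$. Since $G\ge0$, the normalizing constant is at least $1$. Therefore
\begin{equation}\label{eq:DLR}
\nu\big(\,\cdot\mid u|_{\R\setminus J}\big)\le e^{\int_JG}\gamma_J^z .
\end{equation}

\begin{lemma}[\textbf{Decay estimates for the local mass}]\label{lem:mass}\mbox{}\\
(1) If $\max_J\omega\le2\omega_J$ and $M\ge C(\omega_J+|J|/\omega_J)$, then $\nu(\int_J|u|^2\ge M)\le Ce^{-c\omega_J^2M}$.

\noindent(2) Fix $A'\ge1$. If $\dist(0,J)$ is large enough and $|J|\le A'\omega_J^{5/4}$, then
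\[
\nu\Big(\int_J|u|^2\ge4(1-\eps)\omega_J\Big)\le C\dist(0,J)^{-1-\delta/2}.
\]
\end{lemma}

\begin{proof}
(1) Let $c_1$ be small. If the boundary values satisfy $|z|^2\le c_1\omega_JM$, then \eqref{eq:DLR} and Lemma~\ref{lem:local}(2) bound the conditional probability by
\[
\exp\Big(-\frac\kappa4\omega_J^2M+C\omega_J|J|+Cc_1\omega_J^2M\Big)\le e^{-c\omega_J^2M}.
\]
By \eqref{eq:tail}, the remaining boundary values have probability at most $Ce^{-c\omega_J^2M}$.

(2) Let $J^\pm$ be the two intervals of length $\omega_J^{5/4}$ adjacent to $J$. By (1), we have $\int_{J^\pm}|u|^2\le|J^\pm|/2$ outside an event of probability $C\exp(-c\omega_J^{13/4})$. This probability decays faster than any power of $\dist(0,J)$. Outside that event, $|u|\le1$ on at least half of each $J^\pm$. By Fubini's theorem, what is left to estimate is at most
\[
4\sup_{y_\pm\in J^\pm}\nu\Big(|u(y_\pm)|\le1,\ \int_{y_-}^{y_+}|u|^2\ge4(1-\eps)\omega_J\Big).
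\]
Apply \eqref{eq:DLR} and the bound on \eqref{eq:heavy} to the interval $[y_-,y_+]$.
\end{proof}

\subsection{The focusing measure}
We now restore the part of the interaction which was truncated. Define
\[
D=\int_\R\Big(W|u|^2+\frac12|u|^4-G\Big),\qquad D_n=\int_\R(G_n-G),\qquad\mu=e^D\nu,\qquad\mu_n=e^{D_n}\nu .
\]
We have $G_n=G$ for $x$ outside a compact set, so $D_n$ is bounded and continuous. Also $0\le D_n\le D$, and $D_n=D$ on $B_n$. Hence
\begin{equation}\label{eq:mun}
\mu_n\le C_n\nu,\qquad\mu_n\le\mu,\qquad\mu_n=\mu\ \text{ on }B_n .
\end{equation}
For $j\in\Z$ put $\omega_j=\omega_{[j,j+2]}$ and $M_j=\int_j^{j+2}|u|^2$. Call $j$ \emph{heavy} if $M_j>4\omega_j$. Define
\[
\Pc(u)=\sum_{j\text{ heavy}}M_j^3,\qquad E_j=\Big\{u:\max_{[j,j+1]}|u|/b\ge1-\eps\Big\}.
\]
By Lemma~\ref{lem:mass}(2) and the Borel--Cantelli lemma, $\nu$-almost surely only finitely many $j$ are heavy.

\begin{proposition}[\textbf{Stability}]\label{prop:stab}\mbox{}\\
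There is $K<\infty$ such that
\[
\int\Big(1+\sum_j\jb j^\eps\one_{E_j}\Big)e^{(1+\eps)D-K\Pc}\,d\nu<\infty .
\]
\end{proposition}

\begin{proof}
Take $K=8(C_0+1)+1$, with $C_0$ from Lemma~\ref{lem:local}(3). Since $W$ has compact support, $(1+\eps)\int W|u|^2\le C+\Pc$.

We cut the line at points where $u$ is small. Say that $y_j\in[j,j+1]$ is a \emph{cut point} if $|u(y_j)|^2\le2\int_j^{j+1}|u|^2$. Cut points fill at least half of $[j,j+1]$. Given any sequence $y=(y_j)$ with $y_j\in[j,j+1]$, put $J_j=[y_j,y_{j+1}]$. Call $J_j$ \emph{high} if $\max_{J_j}|u|/b\ge1-\eps$. Define
\begin{gather*}
S_j(M)=\Big\{\int_{J_j}|u|^2\le M,\ \ |u(y_j)|^2\le2M,\ \ |u(y_{j+1})|^2\le2M\Big\},\\
Y_j=4\jb j^\eps e^{\int_{J_j}(\frac{1+\eps}2|u|^4-G)}\Big(\one_{\{J_j\text{ high}\}}\one_{S_j(4\omega_j)}+\sum_{M\in\mathbb N,\ M\ge4\omega_j}e^{-(C_0+1)M^3}\one_{S_j(M)}\Big).
\end{gather*}

The function $\frac12|u|^4-G$ vanishes on intervals which are not high. If $E_j$ occurs, then $J_{j-1}$ or $J_j$ is high. Therefore
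\[
1+\sum_j\jb j^\eps\one_{E_j}\le\prod_{J_j\text{ high}}4\jb j^\eps .
\]
Suppose that all the $y_j$ are cut points. If $j$ is not heavy, then $S_j(4\omega_j)$ occurs. If $j$ is heavy, then $S_j(M)$ occurs with $M=\lceil M_j\rceil\le2M_j$. So the integrand in the statement is at most
\[
C\prod_j(1+Y_j)=C\sum_{I\subset\Z\text{ finite}}\ \prod_{j\in I}Y_j .
\]
Average this over independent, uniformly distributed cut points. The term indexed by $I$ involves at most $2|I|$ of them, each with density at most $2$. Hence the integrand is at most
\[
C\sum_I4^{|I|}\int\prod_{j\in I}Y_j\,dy,
\]
where $dy$ is now the product of the Lebesgue measures on the intervals $[j,j+1]$.

For fixed $y$, the function $Y_j$ depends only on the path in $J_j$. Applying \eqref{eq:DLR} to these intervals one after another, we obtain
\[
\int\prod_{j\in I}Y_j\,d\nu\le\prod_{j\in I}p_j,\qquad p_j:=\sup_{y,z}\int Y_j\,e^{\int_{J_j}G}d\gamma_{J_j}^z .
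\]
Each $p_j$ is finite by Lemma~\ref{lem:local}(3). For large $|j|$, the bound on \eqref{eq:high} gives in addition
\[
p_j\le C\jb j^\eps\Big(\jb j^{-1-\delta/2}+\sum_{M\ge4\omega_j}e^{-M^3}\Big)\le C\jb j^{-1-\delta/2+\eps}.
\]
Thus the integral in the statement is at most $C\prod_j(1+4p_j)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}, Item (1)]
\textbf{Existence.} By Proposition~\ref{prop:stab}, $\nu$-almost surely $D$ is finite and only finitely many $E_j$ occur. So $\mu$ is equivalent to $\nu$ and is carried by $X$. It is finite on $B_n$ by \eqref{eq:mun}. The measure $\exp(\int_J(V_1|u|^2-G))\nu$ is unchanged when the path in $J$ is resampled as a Brownian bridge. It differs from $e^{U_J}\mu$ by a factor which depends only on the path outside $J$. Hence $\mu$ is a Gibbs measure.

\medskip\noindent\textbf{Uniqueness.} Let $\mu'$ be another measure as in the statement, and let $n$ be large. Let $P$ be either $\mu(\cdot\mid B_n)$ or $\mu'(\cdot\mid B_n)$. It suffices to show that the two choices coincide. Far from the origin $W=0$ and $b_n=b$. By Definition~\ref{def:Gibbs}, the conditional law of $P$ in such an interval $J$ is $\one_{\{|u|\le b\}}e^{\int_JG}\gamma_J^z/Z_J(z)$, where $Z_J(z)$ is the normalizing constant.

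Take $J=\pm[R,R+\omega(R)^{3/2}]$ and let $R\to\infty$. Since $P(X)=1$, the boundary values satisfy $\limsup|z|/b(R)<1$ almost surely. By \eqref{eq:zeta},
\[
Z_J(z)\ge\Pb\big(\|\xi\|_\infty\le b(R)-|z|\big)\to1 .
\]
Lemma~\ref{lem:local}(2) then shows that $P(\int_J|u|^2>C\omega(R))\to0$ for a large constant $C$. In particular the average of $P(|u(x)|>1)$ over $x\in J$ tends to $0$. We can therefore choose unit intervals $J_-\to-\infty$ and $J_+\to+\infty$ with the following property. The event $\mathcal E$ that $|u|\le1$ at their four end points has probability $1-o(1)$, for both choices of $P$.

Integrating out the path in $J=J_\pm$ produces the weight $e^{-Q_J(\hf)}Z_J(z)$, up to a factor independent of $z$. Uniformly in $|z|\le1$ we have $Z_J(z)=1+o(1)$, by Lemma~\ref{lem:local}(1) and \eqref{eq:zeta}. Moreover
\[
Q_J(\hf)=a_-|z_-|^2+a_+|z_+|^2-2a_0\rea(\bar z_-z_+).
\]
Here $a_0$ is the slope at the left end point of the function $\hf$ with boundary values $(0,1)$. So $0\le a_0\le\omega_J/\sinh\omega_J\to0$, by the maximum principle. Up to a factor $1+o(1)$, the weight is thus a function of $z_-$ times a function of $z_+$.

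Now condition on $\mathcal E$ and on the path beyond the outer end points of $J_\pm$. The law of the path between $J_-$ and $J_+$ is then within $o(1)$, in total variation, of a law which depends neither on the outer path nor on the choice of $P$. The two choices of $P$ therefore have the same marginals on compact intervals.
\end{proof}

\subsection{Below the threshold}\label{sec:below}
For real $\phi\in C_c^\infty(\R)$, put
\[
\Delta_\phi(u)=2\rea\langle h\phi,u\rangle+\langle\phi,h\phi\rangle-\frac12\int\big(|u+\phi|^4-|u|^4\big).
\]
Formally this is $H(u+\phi)-H(u)$. By the Cameron--Martin formula for the Brownian bridge, every Gibbs measure $\mu'$ satisfies
\begin{equation}\label{eq:shift}
\int\Theta(u)\,d\mu'=\int\Theta(u+\phi)\,e^{-\Delta_\phi(u)}\,d\mu'\qquad(\Theta\ge0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:measure}, Item (2)]
Suppose that the ball has positive measure for a Gibbs measure $\mu'$. Then $S=\{|u|\le r\beta\}$ has positive measure for some $r<1$. There is $\kappa'\in(0,1)$ such that $V\le(1-\kappa')\omega(j)^2$ on $[j,j+1]$ for all large integers $j$. Let
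\[
\phi(x)=\sqrt2\,\omega(j)\,\mathrm{sech}\big(\omega(j)(x-j-\tfrac12)\big)\,\eta(x-j),
\]
where $\eta\in C_c^\infty(0,1)$ equals $1$ near $\frac12$. Then
\[
\langle\phi,h\phi\rangle\le\Big(\frac{16}3-4\kappa'+o(1)\Big)\omega(j)^3,\qquad\int\phi^4=\Big(\frac{16}3+o(1)\Big)\omega(j)^3 .
\]
Hence $e_j:=\max_{t\in\R}H(t\phi)\le\frac83\omega(j)^3=\log(20+j)$ for large $j$.

We claim that for every $u$, the polynomial $p(t)=\Delta_{t\phi}(u)$ is at most $e_j$ on one of the half-lines $\pm t\ge0$. Otherwise, since $p(0)=0\le e_j$, there are $t_-<t_0<t_+$ with $p(t_\pm)>e_j$, $p(t_0)\le0$ and $p'(t_0)=0$. By convexity of $|z|^4$, we have $p''\le2\langle\phi,h\phi\rangle$. Thus
\[
p(t_0+t)\le H(t\phi)+\tfrac16p'''(t_0)\,t^3 .
\]
On one side of $t_0$ the right side is at most $e_j$, a contradiction.

Define the disjoint subsets of the ball
\[
S_j=\Big\{u:\ r<\sup_{(j,j+1)}|u|/\beta<1,\quad|u|\le r\beta\text{ outside }(j,j+1)\Big\},
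\]
and let $d=1/\|\phi/\beta\|_\infty$. By \eqref{eq:shift} and Tonelli's theorem,
\[
\int_{S_j}\int_\R\one_S(u-t\phi)\,dt\,d\mu'=\int_S\int_\R\one_{S_j}(u+t\phi)\,e^{-\Delta_{t\phi}(u)}\,dt\,d\mu' .
\]
The inner integral on the left is at most $2d$. For $u\in S$, the function $t\mapsto\sup_{(j,j+1)}|u+t\phi|/\beta$ is $d^{-1}$-Lipschitz, is at most $r$ at $t=0$, and tends to infinity. So each half-line contains a set of length at least $(1-r)d$ on which $u+t\phi\in S_j$. By the claim,
\[
\mu'(S_j)\ge\frac{1-r}2e^{-e_j}\mu'(S)\ge\frac{1-r}{2(20+j)}\,\mu'(S).
\]
The sum over $j$ diverges.
\end{proof}

\section{Cauchy problem and invariant measure}\label{sec:Cauchy}

\subsection{Deterministic uniqueness}

\begin{proposition}[\textbf{Uniqueness}]\label{prop:unique}\mbox{}\\
Two solutions on $[-T,T]$ with the same initial value coincide.
\end{proposition}

\begin{proof}
By time reversal it is enough to treat $t\ge0$. Redefine both solutions by $u_i(t)=u_i(0)$ for $t<0$. Then $w=u_1-u_2$ vanishes for $t\le0$, and for $t<T$ it satisfies
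\[
\im\partial_tw=hw-p_1w-p_2\bar w,\qquad p_1=|u_1|^2+|u_2|^2,\quad p_2=u_1u_2 .
\]
Let $R$ be large and $\tau=R^{-3/2}$. Write $[g](t)=\tau^{-1}\int_{t-\tau}^tg$, and put $v=[w]$. Then
\begin{equation}\label{eq:v}
\im\partial_tv=hv-[p_1]v-[p_2]\bar v-\mathcal E,
\end{equation}
where $\mathcal E=[p_1w]-[p_1][w]+[p_2\bar w]-[p_2][\bar w]$. Each of these two differences is bounded by the product of the oscillations of its factors on $[t-\tau,t]$. For $|x|\le2R$, \eqref{eq:class} therefore gives
\[
|\mathcal E|\le C\omega(2R)R^{1/50}\tau^{2/5}\le CR^{-0.57},\qquad|\partial_tv|\le CR^{1/100}\tau^{-4/5}=CR^{1.21}.
\]
It also gives $|v|\le C\omega(2R)$ and $|p_i|\le C\omega(2R)^2$ there. The function $v$ is $C^1$ in $t$, and hence $C^2$ in $x$ by \eqref{eq:v}.

Let $0\le\eta\le1$ be smooth, equal to $1$ on $[-R,R]$, supported in $[-2R,2R]$, with $|\eta'|\le C/R$. Put $Y(t)=\int\eta^4|v|^2$. Multiply \eqref{eq:v} by $\eta^2\bar v$, integrate, and take real parts. As $V$ is bounded below,
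\[
\|\eta\partial_xv\|_2^2\le CR^{1.71}Y^{1/2}+C .
\]
Next multiply \eqref{eq:v} by $\eta^4\bar v$ and take imaginary parts:
\[
Y'\le CR^{-1}Y^{1/2}\|\eta\partial_xv\|_2+C\omega(2R)^2Y+CR^{-0.07}Y^{1/2}\le C\omega(2R)^2Y+CR^{-0.1}.
\]
Since $Y(0)=0$, we get $Y(t)\le CR^{-0.1}\exp(CT(\log R)^{2/3})$. This tends to $0$ as $R\to\infty$, while $v\to w$ locally uniformly.
\end{proof}

\subsection{Approximate dynamics}
For $n\ge1$ consider
\begin{equation}\label{eq:trunc}
\im\partial_tu=h_1u-F_n(u),\qquad F_n(u)=\partial_{\bar z}G_n(x,u)=(W+|u|^2)\,\vartheta(|u|/b_n)\,u .
\end{equation}
This is \eqref{eq:NLS} wherever $|u|\le b_n$. Given $T$, let $\Nc_j$ be the norm of $u$ in the H\"older space $C^{1/5}([-T,T]\times[j,j+1])$.

\begin{lemma}[\textbf{Stationary solutions}]\label{lem:stat}\mbox{}\\
There is a finite measure $\Pf_n$ on $C(\R^2)$ whose image under $u\mapsto u(t)$ is $\mu_n$ for every $t$. Almost every path solves \eqref{eq:trunc} in the sense of distributions, and obeys the second bound in \eqref{eq:class} for every $T$. Moreover, for each $x$ and each $t',t$ with $\tau=t-t'\in(0,1]$, almost every path satisfies
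\begin{equation}\label{eq:increment}
u(t,x)-u(t',x)=\Gamma_{x,\tau}u(t)-\Gamma_{x,\tau}u(t')-\frac\im\tau\int_{t'}^t\Big(\Gamma_{x,\tau}u(r)-\int\phi_{x,\tau}F_n(u(r))\Big)dr .
\end{equation}
\end{lemma}

\begin{proof}
We have $\gamma_N\to\gamma$ weakly on $C(\R)$. Indeed the covariances converge, and $\E_{\gamma_N}|u(x)-u(y)|^2\le|x-y|$. For large $L$, the measure $\nu^n_{L,\infty}$ is proportional to $e^{D_n}\nu_L$. We can thus choose finite $N=N(L)\ge N_0(L)$ so that $\nu^n_{L,N}$ converges weakly to $\mu_n$ normalized.

On the range of $P_N$, the equation
\[
\im\partial_tu=h_1u-P_N\big(\one_{[-L,L]}F_n(u)\big)
\]
is a globally Lipschitz Hamiltonian system. It preserves $\nu^n_{L,N}$ by Liouville's theorem. Start it from this measure. Pairing the equation with $\phi_{x,\tau}$ gives \eqref{eq:increment}, with $F_n$ replaced by $P_N(\one_{[-L,L]}F_n)$. By \eqref{eq:G}, \eqref{eq:N0} and \eqref{eq:phi}, the nonlinear term is $O(\omega(x)^3\tau^{1/4})$. Stationarity and \eqref{eq:moments} give, for all $q<\infty$ and $|t-t'|,|x-y|\le1$,
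\begin{equation}\label{eq:Kolm}
\|u(t,x)\|_q\le C\omega(x),\qquad\|u(t,x)-u(t',y)\|_q\le C\omega(x)^3(|t-t'|+|x-y|)^{1/4},
\end{equation}
uniformly in $L$.

By Kolmogorov's criterion the laws are tight on $C(\R^2)$. Let $\Pf_n$ be a weak limit, multiplied by the total mass of $\mu_n$. It satisfies \eqref{eq:Kolm}, so $\|\Nc_j\|_q\le C\omega(j)^3$ for all $q$. Hence $\sup_j\jb j^{-1/100}\Nc_j<\infty$ almost everywhere. The distributional equation passes to the limit by \eqref{eq:N0}. So does \eqref{eq:increment}, because the tails of the spatial integrals are uniformly small by \eqref{eq:phi} and \eqref{eq:Kolm}.
\end{proof}

The paths are too rough for the current $2\ima(\bar u\partial_xu)$ to be a function. It does exist as a stochastic integral in the variable $x$.

\begin{lemma}[\textbf{The current is conditionally Gaussian}]\label{lem:current}\mbox{}\\
There are Borel functions $\Jc_\theta$ on $C(\R)$, indexed by real $\theta\in C_c^\infty(\R)$ and linear in $\theta$ up to $\nu$-null sets, with the following properties.

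\noindent(1) Under $\nu$, given the function $|u|$, the variable $\Jc_\theta$ is centered Gaussian with variance $2\int\theta'^2|u|^2$.

\noindent(2) For $\Pf_n$-almost every path, $t\mapsto\int\theta|u(t)|^2$ is locally absolutely continuous with derivative $\Jc_\theta(u(t))$.
\end{lemma}

\begin{proof}
Let $J=[-R,R]$ contain the support of $\theta$ in its interior. Let $\mathbb W$ be the law of Brownian motion on $J$ with a standard complex Gaussian initial value. Under $\nu$, the boundary values $z$ have a bounded Lebesgue density. This follows from \eqref{eq:DLR} on a larger interval. Given $z$, the path in $J$ is a Brownian bridge reweighted by $\exp(-\int_J(V_1|u|^2-G))$. The marginal of $\nu$ on $J$ therefore has a density with respect to $\mathbb W$. This density depends only on $|u|$ and $z$, and it is bounded on each set $\{|z|\le r\}$.

Write $u=u^1+\im u^2$. Let $u_\varrho=k_\varrho*u$, with $k_\varrho$ an even, smooth, compactly supported mollifier in $x$. For small $\varrho$, under $\mathbb W$,
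\[
\Jc^\varrho_\theta:=2\int\theta'\ima(\bar u_\varrho\partial_xu_\varrho)=2\int k_\varrho*(\theta'u^1_\varrho)\,du^2-2\int k_\varrho*(\theta'u^2_\varrho)\,du^1 .
\]
Since $u^1$ and $u^2$ are independent, each term is a Wiener integral once the other component is given. By the isometry for such integrals, $\Jc^\varrho_\theta$ converges in $L^2(\mathbb W)$, as $\varrho\to0$, to the It\^o integral $2\int\theta'\ima(\bar u\,du)$. We define $\Jc_\theta$ as the limit of $\Jc^\varrho_\theta$ in $\nu$-probability. The convergence holds in $L^2(\nu)$ on each set $\{|z|\le r\}$.

For (1), use the skew product representation of planar Brownian motion \cite[Chapter~V]{RY}. Under $\mathbb W$ we have $u=|u|e^{\im\alpha}$ with $d\alpha=|u|^{-1}d\mathsf b$. Here $\mathsf b$ is a real Brownian motion with variance $1/2$ per unit length, independent of $|u|$ and $u(-R)$. Given $|u|$ and $u(-R)$, the variables
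\[
\Jc_\theta=2\int\theta'|u|\,d\mathsf b\qquad\text{and}\qquad\alpha(R)-\alpha(-R)=\int|u|^{-1}d\mathsf b
\]
are jointly Gaussian. Their covariance is $\int\theta'=0$. So $\Jc_\theta$ has the stated law given $|u|$ and $z$. A density depending only on $|u|$ and $z$ does not alter this conditional law. By the Markov property of $\nu$, neither does conditioning on the path outside $J$.

For (2), equation \eqref{eq:trunc} reads $\im\partial_tu=-\partial_x^2u+pu$, with $p$ real and continuous. Thus
\[
\frac d{dt}\int\theta|u_\varrho|^2=\Jc^\varrho_\theta(u(t))+2\int\theta\,\ima\big(\bar u_\varrho\,k_\varrho*(pu)\big).
\]
The last term tends to $0$ locally uniformly in $t$. Since $\mu_n\le C_n\nu$, the first term converges in $L^2(dt\otimes\Pf_n)$ on each set $\{|t|\le T,\ |u(t,\pm R)|\le r\}$. Every path is bounded on $[-T,T]\times\{\pm R\}$, so (2) follows.
\end{proof}

By linearity, finitely many $\Jc_{\theta_i}$ are jointly Gaussian given $|u|$. Hence (1) also holds for $\Jc_\theta:=\sum_ic_i\Jc_{\theta_i}$, where $\theta=\sum_ic_i\theta_i$ and the coefficients $c_i$ are measurable functions of $|u|$.

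\subsection{A Lyapunov function}
To spread a concentrated mass $M$ to bounded density, one has to move it a distance of order $M$. The quadratic cost of this transport is of order $M^3$. For the cubic equation this is also the order of the binding energy. The function $\Psi$ below is a dyadic substitute for the transport cost.

Fix smooth functions $\varphi,\chi$ with values in $[0,1]$ as follows. The function $\varphi$ equals $1$ on $[0,2]$ and is supported in $[-1,3]$. The function $\chi$ is non-decreasing, vanishes on $(-\infty,1-\eps]$ and equals $1$ on $[1,\infty)$. We take both to be cubes of smooth non-negative functions, so that
\begin{equation}\label{eq:cubes}
|\varphi'|^{3/2}\le C\varphi,\qquad(\chi')^{3/2}\le C\chi .
\end{equation}
Let $A\ge1$ be an integer. For $\ell\in\{1,2,4,\dots\}$ and $k\in\Z$, define the window $I_{\ell,k}=[A\ell(k-1),A\ell(k+3)]$ and
\[
\omega_{\ell,k}=\omega_{I_{\ell,k}},\quad\varphi_{\ell,k}(x)=\varphi\Big(\frac x{A\ell}-k\Big),\quad M_{\ell,k}=\int\varphi_{\ell,k}|u|^2,\quad m_{\ell,k}=\max(\ell,4\omega_{\ell,k}).
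\]
Call $(\ell,k)$ \emph{admissible} if $\ell\ge\omega_{\ell,k}$. In that case $\ell\le m_{\ell,k}\le4\ell$. Set
\[
\Psi=\sum_{(\ell,k)\text{ admissible}}\ell^3\chi\Big(\frac{M_{\ell,k}}{m_{\ell,k}}\Big).
\]
For a finite set $\Fc$ of admissible pairs, let $\Psi_\Fc$ be the partial sum. Its derivative with respect to the density $|u|^2$ is
\[
\theta_\Fc=\sum_{(\ell,k)\in\Fc}\frac{\ell^3}{m_{\ell,k}}\,\chi'\Big(\frac{M_{\ell,k}}{m_{\ell,k}}\Big)\varphi_{\ell,k}.
\]

\begin{lemma}[\textbf{Properties of $\Psi$}]\label{lem:Psi}\mbox{}\\
With constants independent of $A$ and $\Fc$:

\noindent(1) $\Pc\le16^3\Psi$.

\noindent(2) $\int(\theta_\Fc')^2|u|^2\le CA^{-2}\Psi$.

\noindent(3) $\int\Psi\,d\nu<\infty$. If $V\ge c|x|^s$ near infinity, with $0<s<2$, then $\int\Psi\,d\nu\le CA^{3(2/s-1)}$.
\end{lemma}

\begin{proof}
(1) Assume $\Psi<\infty$. Call an admissible pair \emph{full} if $M_{\ell,k}\ge m_{\ell,k}$. Each full pair contributes $\ell^3$ to $\Psi$. Let $j$ be heavy. For every $\ell$, and $k=\lfloor j/(A\ell)\rfloor$, we have $\varphi_{\ell,k}=1$ on $[j,j+2]$ and $\omega_{\ell,k}\le\omega_j<M_j/4$. This pair is admissible if $\ell>M_j/2$, and full if $M_j/2<\ell\le M_j$. Assign to $j$ the full pair of this form with the largest $\ell$. The pair $(2\ell,\lfloor k/2\rfloor)$ is then admissible and not full, so its mass is at most $8\ell$. Hence the indices assigned to $(\ell,k)$ satisfy $\sum M_j\le16\ell$. It follows that they satisfy $\sum M_j^3\le(16\ell)^3$.

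(2) We have $|\theta_\Fc'|\le A^{-1}\sum_\ell\ell a_\ell$, where
\[
a_\ell(x)=\sum_{k:(\ell,k)\in\Fc}\chi'\Big(\frac{M_{\ell,k}}{m_{\ell,k}}\Big)\Big|\varphi'\Big(\frac x{A\ell}-k\Big)\Big| .
\]
This sum has at most four non-zero terms, so $a_\ell\le C$. Define $\rho(x)\ge0$ by $\rho^2=\sum_\ell\ell^2a_\ell^{3/2}$. Then $a_\ell\le C\min(1,(\rho/\ell)^{4/3})$, and summing over dyadic $\ell$ gives $\sum_\ell\ell a_\ell\le C\rho$. By \eqref{eq:cubes},
\[
A^2\int(\theta_\Fc')^2|u|^2\le C\int\rho^2|u|^2\le C\sum_{(\ell,k)\in\Fc}\ell^2\,\chi'\Big(\frac{M_{\ell,k}}{m_{\ell,k}}\Big)^{3/2}M_{\ell,k}\le C\Psi .
\]
In the last step we used that $M_{\ell,k}\le4\ell$ whenever the factor $\chi'$ does not vanish.

(3) In the proof of finiteness, constants may depend on $A$. We must show that $\sum\ell^3p_{\ell,k}<\infty$, where $p_{\ell,k}=\nu(M_{\ell,k}\ge(1-\eps)m_{\ell,k})$. We distinguish three classes of pairs. In each class finitely many pairs may be ignored.

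Suppose $\ell\le\omega_{\ell,k}^{5/4}$. Only finitely many such windows meet a given compact set. For large $R$, there are $O(R)$ of them at distance between $R$ and $2R$ from the origin. By Lemma~\ref{lem:mass}(2), each contributes $O(R^{-1-\delta/2}\log^2R)$. The total is summable over dyadic $R$.

Suppose $\ell>\omega_{\ell,k}^{5/4}$ and $|k|\ge6$. The window is at distance at least $\ell|k|/2$ from the origin. Lemma~\ref{lem:mass}(1), with $M=\ell/2$, gives
\[
p_{\ell,k}\le C\exp(-c\,\omega_{\ell,k}^2\ell)\le C\exp\big(-c\ell-c(\log|k|)^{13/12}\big),
\]
which is summable against $\ell^3$.

Suppose $|k|\le5$. The window lies in $[-8A\ell,8A\ell]$. Lemma~\ref{lem:mass}(1) applies to the two intervals $\pm[\sqrt\ell,8A\ell]$ with $M=\ell/6$. By \eqref{eq:moments}, the mass of $[-\sqrt\ell,\sqrt\ell]$ is $O(\sqrt\ell\log\ell)$ in every $L^q(\nu)$. Thus $p_{\ell,k}\le C\ell^{-4}$. This proves finiteness.

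Finally assume $V\ge c|x|^s$ near infinity, and put $\ell_*=A^{2/s-1}$. By \eqref{eq:decay},
\[
\|M_{\ell,k}\|_{L^q(\nu)}\le CA\ell\,(A\ell\jb k)^{-s/2}=C\ell\Big(\frac{\ell_*}{\ell\jb k}\Big)^{s/2}.
\]
Markov's inequality with $q=8/s$ gives
\[
\int\Psi\,d\nu\le C\sum_{\ell,k}\ell^3\min\Big(1,\frac{\ell_*}{\ell\jb k}\Big)^4\le C\ell_*^3 .\qedhere
\]
\end{proof}

By Proposition~\ref{prop:stab}, the measure $\hat\mu=e^{-K\Pc}\mu$ is finite, and
\begin{equation}\label{eq:muhat}
\frac{d\hat\mu}{d\nu}\in L^{1+\eps}(\nu),\qquad\sum_j\jb j^\eps\hat\mu(E_j)<\infty .
\end{equation}
Fix a set $B=B_{n_0}$ with $\mu(B)>0$. For $n\ge n_0$, let $\Pb_n$ be the probability measure $\Pf_n(\,\cdot\mid u(0)\in B)$, with expectation $\E_n$. By \eqref{eq:mun}, under $\Pb_n$ the initial value has law $\mu(\cdot\mid B)$, and
\begin{equation}\label{eq:dom}
\mathrm{Law}(u(t))\le\frac{\mu_n}{\mu(B)}\le\frac\mu{\mu(B)}\qquad(t\in\R).
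\end{equation}

\begin{proposition}[\textbf{Uniform estimate for the approximate dynamics}]\label{prop:apriori}\mbox{}\\
There are constants $C$ and $C_B$, independent of $n\ge n_0$, $A$ and $T$, such that
\[
\E_n\sup_{|t|\le T}\Psi(u(t))\le C_B\,e^{CT/A}\Big(1+\int\Psi\,d\nu\Big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:current}(2) and the chain rule, $t\mapsto\Psi_\Fc(u(t))$ has derivative $\dot\Psi_\Fc(u(t))$, where $\dot\Psi_\Fc=\Jc_{\theta_\Fc}$. Let $\lambda=cA$ with $c$ small. Lemma~\ref{lem:current}(1) and Lemma~\ref{lem:Psi}(2) give
\[
\E_\nu\Big[e^{\lambda|\dot\Psi_\Fc|}\Bigm||u|\Big]\le2\exp\Big(\lambda^2\int(\theta_\Fc')^2|u|^2\Big)\le2e^\Psi .
\]
Both $\Psi$ and the density $e^D$ of $\mu$ depend only on $|u|$. With $K'=16^3K+1$, Lemma~\ref{lem:Psi}(1) therefore yields
\[
\int e^{\lambda|\dot\Psi_\Fc|-K'\Psi}d\mu\le2\int e^{-K\Pc}d\mu=2\hat\mu(X)<\infty .
\]
For fixed $n$, the mean $\E_n\Psi(u(t))$ is bounded in $t$, by \eqref{eq:dom}, \eqref{eq:mun} and Lemma~\ref{lem:Psi}(3). Jensen's inequality and \eqref{eq:dom} now give
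\[
\lambda\,\E_n|\dot\Psi_\Fc(u(t))|\le K'\,\E_n\Psi(u(t))+\log\frac{2\hat\mu(X)}{\mu(B)} .
\]
Integrate in time, and let $\Fc$ increase to the set of all admissible pairs. By monotone convergence,
\[
\E_n\sup_{|t|\le T}\Psi(u(t))\le\E_n\Psi(u(0))+\frac CA\int_{-T}^T\big(C_B+\E_n\Psi(u(t))\big)dt<\infty .
\]
Since $D$ is bounded on $B$, we have $\E_n\Psi(u(0))\le C_B\int\Psi\,d\nu$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Measure invariance and global well-posedness}

\begin{lemma}[\textbf{The truncation is rarely active}]\label{lem:inactive}\mbox{}\\
Fix $B$ and $T$. Let $\Omega_n$ be the event that $|u(t,x)|\le b_n(x)$ for all $|t|\le T$ and $x\in\R$. Then $\Pb_n(\Omega_n)\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal G=\{\sup_{|t|\le T}\Pc(u(t))\le\Lambda\}$. By Proposition~\ref{prop:apriori}, $\Pb_n(\mathcal G^c)\le C/\Lambda$ uniformly in $n$. It is thus enough to prove that $\Pb_n(\mathcal G\setminus\Omega_n)\to0$ for fixed $\Lambda$. Constants may now depend on $B$, $T$ and $\Lambda$, but not on $n$.

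By \eqref{eq:dom}, for $|t|\le T$ and $\Theta\ge0$,
\begin{equation}\label{eq:transfer}
\E_n\big[\one_{\mathcal G}\,\Theta(u(t))\big]\le\frac{e^{K\Lambda}}{\mu(B)}\int\Theta\,d\hat\mu .
\end{equation}
By \eqref{eq:muhat} and H\"older's inequality, \eqref{eq:moments} holds for $\hat\mu$. Insert these bounds in \eqref{eq:increment}, using \eqref{eq:phi} and $|F_n(u)|\le C|u|+|u|^3$. We find that the process $\one_{\mathcal G}u$ satisfies \eqref{eq:Kolm} on $[-T,T]$, uniformly in $n$. Kolmogorov's criterion gives
\begin{equation}\label{eq:Nj}
\|\one_{\mathcal G}\Nc_j\|_{L^q(\Pb_n)}\le C_q\,\omega(j)^3\qquad(q<\infty).
\end{equation}

Suppose that $\Nc_j\le\eps\jb j^{\eps/5}$, and that $u(t)\notin E_j$ for all $t\in\jb j^{-\eps}\Z\cap[-T,T]$. Then $|u|\le(1-\eps)b+\eps\le b$ on $[-T,T]\times[j,j+1]$. We use this for $|j|>j_0$. For $|j|\le j_0$ it is enough that $\Nc_j\le n$. By \eqref{eq:transfer} and \eqref{eq:Nj} with large $q$,
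\[
\Pb_n(\mathcal G\setminus\Omega_n)\le\frac{C(j_0)}n+C\sum_{|j|>j_0}\Big(\jb j^{-2}+\jb j^\eps\hat\mu(E_j)\Big).
\]
Let $n\to\infty$, and then $j_0\to\infty$ using \eqref{eq:muhat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
\textbf{Global flow.} The solutions on $[-T,T]$ form a Borel subset of $C([-T,T]\times\R)$. By Proposition~\ref{prop:unique}, the continuous map $u\mapsto u(0)$ is injective on this set. By the Lusin--Souslin theorem, its image $\Sigma_T$ and its inverse are Borel. Let $\Sigma=\bigcap_{T\in\mathbb N}\Sigma_T$. Time translates of global solutions are global solutions, so (2) follows from uniqueness.

By Lemma~\ref{lem:stat}, almost every path in $\Omega_n$ is a solution on $[-T,T]$. Hence
\[
\mu(B\setminus\Sigma_T)\le\mu(B)\,\Pb_n(\Omega_n^c)\to0 .
\]
This holds for all $T$ and all $B=B_{n_0}$, which proves (1). It also shows that
\begin{equation}\label{eq:agree}
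u(t)=\Phi(t)u(0)\ \text{ for }|t|\le T,\qquad\Pb_n\text{-almost surely on }\Omega_n .
\end{equation}

\medskip\noindent\textbf{Invariance.} Let $S\subset\Sigma$ be Borel and $|t|\le T$. By \eqref{eq:agree} and \eqref{eq:dom},
\[
\mu(B\cap\Phi(-t)S)\le\mu(B)\big(\Pb_n(u(t)\in S)+\Pb_n(\Omega_n^c)\big)\le\mu(S)+o(1).
\]
Let $n\to\infty$ and then $n_0\to\infty$. We get $\mu(\Phi(-t)S)\le\mu(S)$ for all $t$ and $S$. The group property gives equality.

\medskip\noindent\textbf{Growth in time.} Proposition~\ref{prop:apriori}, Lemma~\ref{lem:inactive} and \eqref{eq:agree} imply
\[
\mu\Big(f\in B:\sup_{|t|\le T}\Pc(\Phi(t)f)>\Lambda\Big)\le\frac{C_B}\Lambda\,e^{CT/A}\Big(1+\int\Psi\,d\nu\Big).
\]
Moreover $\int_x^{x+1}|u|^2\le4\omega(x)+\Pc(u)^{1/3}$ for every $u$ and $x$. For the first bound in (4), fix $A\ge C/\sigma$ and apply the Borel--Cantelli lemma along integer $T$, with $\Lambda=e^{3\sigma T}$. For the second, apply it along dyadic $T$, with $A=T$ and $\Lambda=T^{3(2/s-1+\sigma)}$, using Lemma~\ref{lem:Psi}(3).
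\end{proof}

\section{Power-like traps}\label{sec:power}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We may decrease $s$ in (1) and (2), so we assume $s<2$. Since $h\ge\lambda_1>0$ and $W$ is bounded, $h\ge ch_1\ge c\jb x^s$. Hence
\begin{equation}\label{eq:hinv}
h_1^{-1}\le h^{-1}\le C\jb x^{-s},\qquad h^{-1}(x,x)\le Ch_1^{-1}(x,x)\le C\jb x^{-s/2}.
\end{equation}
The last bound was obtained in the proof of Lemma~\ref{lem:moments}. So \eqref{eq:decay} holds for $\mu_0$ as well. Note also that $\gamma$ is proportional to $e^{-\int W|u|^2}\mu_0$.

\medskip\noindent\textbf{Item (1).} Suppose $|F|\le|u|^3\one_S$ for a set $S\subset\R$. Under $\mu_0$, and under any $\nu_L$, \eqref{eq:decay} and \eqref{eq:hinv} give
\begin{equation}\label{eq:grad}
\E\langle F,h^{-1}F\rangle\le C\int_S\jb x^{-5s/2}dx .
\end{equation}
This is finite because $s>2/5$. By the Poincar\'e inequality in \eqref{eq:LSI}, $\Rc_L$ is Cauchy in $L^2(\mu_0)$. By the logarithmic Sobolev inequality, $\Ent(\nu_L|\gamma)$ is bounded in $L$. The measures $\nu_L$ are thus uniformly absolutely continuous with respect to $\gamma$, and hence to $\mu_0$.

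For large $L$ we have $d\nu_L/d\mu_0=c_L\exp(\Rc_L-D^L)$. Here $c_L$ is a constant, and $D^L$ is the integral defining $D$, restricted to $[-L,L]$. Since $\frac12|u|^4-G\le|u|^{12}$, \eqref{eq:decay} shows that $D<\infty$ holds $\mu_0$-almost surely. So $\exp(\Rc_L-D^L)$ converges in probability to the positive finite limit $e^{\Rc-D}$. The constants $c_L$ are bounded, by Fatou's lemma. Passing to a subsequence and using uniform integrability, we get $\nu=ce^{\Rc-D}\mu_0$. This means $\mu=ce^\Rc\mu_0$.

\medskip\noindent\textbf{Item (2).} By \eqref{eq:hinv}, $\Tr h^{-2}\le C\int\jb x^{-3s/2}dx<\infty$. Let $\eta\in C_c^\infty(\R)$ be real and equal to $1$ near $0$. Put $\eta_R=\eta(\cdot/R)$ and $\Mc_R=\int\eta_R(|u|^2-h^{-1}(x,x))\,dx$. The norm of $\Mc-\Mc_R$ in $L^2(\mu_0)$ is the Hilbert--Schmidt norm of $h^{-1/2}(1-\eta_R)h^{-1/2}$, which tends to $0$. On the other hand, Lemma~\ref{lem:current} gives, under $\Pf_n$,
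\[
\Mc_R(u(t))-\Mc_R(u(0))=\int_0^t\Jc_{\eta_R}(u(r))\,dr,\qquad\text{with}\quad\int\Jc_{\eta_R}^2\,d\nu\le\frac CR .
\]
Since $\mu_n\le C_n\nu$ and $\nu$ is equivalent to $\mu_0$, we conclude that $\Mc(u(t))=\Mc(u(0))$ holds $\Pf_n$-almost everywhere. Now use \eqref{eq:agree} and Lemma~\ref{lem:inactive}.

\medskip\noindent\textbf{Item (3).} The functional $\Rc_L$ is convex. With $F=|u|^2u\one_{[-L,L]}$, we therefore have
\[
-\Rc_L(u+f)-\langle f,hf\rangle\le-\Rc_L(u)+\langle F,h^{-1}F\rangle .
\]
Lemma~\ref{lem:sup}, \eqref{eq:grad} and Fatou's lemma give $\int e^{-\Rc}d\mu_0<\infty$. By the Cauchy--Schwarz inequality, $\mu(S)\ge c\mu_0(S)^2$ for all Borel sets $S$.

We remove mass from the background and place it in a narrow bump. For large $\Lambda$, let $\mu_0^\Lambda$ be the Gaussian measure with covariance $(h+\Lambda)^{-1}$. It equals $Z^{-1}e^{-\Lambda\Mc}\mu_0$, and $Z\ge1$ by Jensen's inequality. Under $\mu_0^\Lambda$, the variance of $\Mc$ is $\sum_j(\lambda_j+\Lambda)^{-2}$, which tends to $0$. Its mean is $-M$, where
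\[
M=\sum_j\Big(\frac1{\lambda_j}-\frac1{\lambda_j+\Lambda}\Big)\ge\frac{\#\{j:\lambda_j\le\Lambda\}}{2\Lambda}\ge c\Lambda^{1/s-1/2}.
\]
The last step follows from the min--max principle with Dirichlet conditions on $\{|x|\le c\Lambda^{1/s}\}$. As $s<1$, we have $M^2/\Lambda\to\infty$.

Choose a real $\psi\in C_c^\infty(\R)$ with $\|\psi\|_2=1$ and $\int(\psi'^2-\frac12\psi^4)<0$. Let $\phi(x)=M\psi(Mx)$. Then $\|\phi\|_2^2=M$, and $H(\phi)\le-cM^3$ for large $\Lambda$. The variance of $\langle\phi,u\rangle$ under $\mu_0^\Lambda$ is at most $\|\psi\|_1^2/(2\sqrt\Lambda)$. Thus the set
\[
S=\big\{|\Mc+M|+2|\langle\phi,u\rangle|\le m\big\}
\]
satisfies $\mu_0^\Lambda(S)\ge\frac12$ for large $\Lambda$. Hence $\mu_0(S)\ge\frac12e^{-\Lambda(M+m)}$.

For $u\in S$ we have $|\Mc(u\pm\phi)|\le m$. Also $\Delta_\phi+\Delta_{-\phi}\le2H(\phi)$, because $|u+\phi|^4+|u-\phi|^4\ge2|u|^4+2\phi^4$. Averaging \eqref{eq:shift} over $\pm\phi$, we obtain
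\[
\mu(|\Mc|\le m)\ge e^{-H(\phi)}\mu(S)\ge c\exp\big(cM^3-2\Lambda(M+m)\big).
\]
The right side tends to infinity with $\Lambda$.
\end{proof}

\appendix
\section{Gaussian inequalities}\label{app}

Let $\xi$ be a centered complex Gaussian process with continuous paths, with law $\mathsf g$ and covariance $\mathsf h^{-1}$. Its formal density is $e^{-\mathsf Q}$, where $\mathsf Q(f)=\langle f,\mathsf hf\rangle$. Write $\Ent(\rho|\mathsf g)=\int\log(d\rho/d\mathsf g)\,d\rho$.

Let $\Theta$ be a functional with differential $d\Theta(u)f=2\rea\langle F(u),f\rangle$. In this normalization, the Poincar\'e and logarithmic Sobolev inequalities \cite{Gross} read
\begin{equation}\label{eq:LSI}
\mathrm{Var}_{\mathsf g}\,\Theta\le2\int\langle F,\mathsf h^{-1}F\rangle\,d\mathsf g,\qquad\Ent(\rho|\mathsf g)\le\int\langle F,\mathsf h^{-1}F\rangle\,d\rho .
\end{equation}
In the second inequality $\Theta$ is bounded, and $\rho$ is the probability measure proportional to $e^\Theta\mathsf g$.

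Talagrand's inequality \cite{Tal}, in its infinite-dimensional form \cite{FU}, states the following. If a probability measure $\rho$ has finite entropy, then there is a coupling $(\xi,\xi')$ of $\mathsf g$ and $\rho$ with $\E\,\mathsf Q(\xi'-\xi)\le\Ent(\rho|\mathsf g)$. We use its standard dual form.

\begin{lemma}[\textbf{Variational bound}]\label{lem:sup}\mbox{}\\
Let $\Theta$ be Borel with values in $[-\infty,\infty)$, and let $R\in L^1(\mathsf g)$. Suppose that $\Theta(u+f)-\mathsf Q(f)\le R(u)$ for all $u$ and all $f$ in the form domain. Then $\log\E e^{\Theta(\xi)}\le\E R(\xi)$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\Theta$ is bounded above. We may also assume $Z=\E e^{\Theta(\xi)}>0$. The measure $\rho=Z^{-1}e^\Theta\mathsf g$ has finite entropy. With the above coupling,
\[
\log Z=\E\,\Theta(\xi')-\Ent(\rho|\mathsf g)\le\E\big[\Theta(\xi')-\mathsf Q(\xi'-\xi)\big]\le\E R(\xi).\qedhere
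\]
\end{proof}

\end{document}
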